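\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Heading}[1]{\paragraph{\bf #1}}

\begin{document}
\pagestyle{plain}

\title{The Complexity of Alternating Move Games:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Velner showed that computing an exact equilibrium of a two-player zero-sum alternating move game is polynomial time equivalent to solving mean-payoff games on graphs. His proof extends a chain of reductions due to Chatterjee, Henzinger, Krinninger and Nanongkai. We give short proofs of this theorem and of its companion on social welfare.
(1)~We replace the whole chain by an edge subdivision and one explicit payoff matrix. The matrix has the same value as the given graph game, and this is checked by a single cycle argument with three cases.
(2)~We derive the results on optimal equilibria, including the FPTAS for a $\delta$-optimal $\epsilon$-equilibrium, from the same matrix and one linear program.
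\end{abstract}

\section{Introduction}
In an alternating move game the players revise their actions one at a time, forever, and each is paid in every round according to the actions currently in force. Rival shops that take turns changing their posted prices are an example. Each player cares about her long-run average payoff.

The two-player zero-sum case goes back to Moulin~\cite{Moulin}. Roth, Balcan, Kalai and Mansour~\cite{RBKM} gave an FPTAS for approximate equilibria with any number of players, and asked about exact ones. Velner~\cite{Velner} proved that the exact problem is equivalent to solving mean-payoff games on graphs, already for two players with opposite payoffs. He also determined the complexity of maximizing social welfare over equilibria.

The difficult half of the equivalence is to encode a graph game as a matrix, in which every move is legal and a payoff does not depend on who moved last. The only such encoding we know of has four stages. The first two are due to Chatterjee, Henzinger, Krinninger and Nanongkai~\cite[Section~6]{CHKN}: they pass to a game in which one player wins everywhere, and then to a complete bipartite graph. Velner cites their result, shifts the weights, and finally makes the weights symmetric by an analysis of moves that no winning strategy uses. This chain preserves the winner of the game. Our contributions are the following.
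\begin{itemize}
\item We prove the equivalence without these stages (Theorem~\ref{thm:main}). The matrix is given by formula~\eqref{eq:matrix}, and its analysis is Lemma~\ref{lem:key}. The only result about games that the analysis uses is memoryless determinacy. The matrix preserves the value, and not only the winner.
\item We reprove all four parts of Velner's theorem on optimal equilibria (Theorem~\ref{thm:opt}).
\end{itemize}

Several ingredients are borrowed. Adding a constant to one player's edges and subtracting it from the other's is the normalization of~\cite{Velner}. Costly edges back to the start, and costly edges that complete the graph, come from~\cite{CHKN}; Dorfman and Zwick~\cite{DZ} use similar edges to make all values equal. Our observation is that a large enough shift does the work of the other stages. The sign of an entry then records the direction of an edge, and the entry zero penalizes an illegal move by either player. Section~\ref{sec:opt} combines the Folk Theorem with circulations as in~\cite{UW}, rounding as in~\cite{RBKM}, and a convexity argument from~\cite{Velner}.

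A recent preprint of Comin~\cite{Comin}, refining an algorithm of OpenAI, gives a strongly polynomial algorithm for mean-payoff games. This would put both sides of the equivalence in P, by much deeper arguments. We neither use nor verify that work. We state our results as explicit reductions, which turn any such algorithm into one for exact optimal equilibria.

Section~\ref{sec:def} fixes the definitions, Section~\ref{sec:main} proves the equivalence, and Section~\ref{sec:opt} treats optimal equilibria. The appendix contains one proof deferred from Section~\ref{sec:opt}.

\section{Definitions}\label{sec:def}
We write $[P]$ for $1$ if $P$ holds and for $0$ otherwise.

\subsection{Alternating move games}
\Heading{Plays and utilities.}
Players $1,\dots,k$ have finite action sets $A_i$ and rational payoff functions $u_i:A_1\times\dots\times A_k\to[-1,1]$, given as tables. (The sets can be made equal in size, as in~\cite{Velner}, by duplicating actions.) Starting from an arbitrary action vector, the players take turns in cyclic order. In each round one player chooses her action anew, and then every player $i$ receives $u_i(a)$, where $a$ is the current action vector. A strategy may depend on the whole history and may be randomized; if it is not randomized, it is \emph{pure}. Under a profile of strategies, the \emph{utility} of a player is the $\liminf$, as $t\to\infty$, of her expected average payoff in the first $t$ rounds.

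\Heading{Equilibria.}
A profile is an \emph{$\epsilon$-equilibrium} if no unilateral deviation gains more than $\epsilon$, and an \emph{(exact) equilibrium} if this holds for $\epsilon=0$. Its \emph{social welfare} is the sum of the utilities. Let $\OPT_\epsilon$ be the supremum of the social welfare over all $\epsilon$-equilibria. An $\epsilon$-equilibrium is \emph{$\delta$-optimal} if its social welfare is at least $\OPT_\epsilon-\delta$, and \emph{optimal} if this holds for $\delta=0$.

To \emph{compute} an equilibrium is to describe its strategies in a form from which the utilities can be found in polynomial time; pure finite-state strategies are an example. Some such convention is necessary, since otherwise a strategy could be a program that solves the game while playing it.

\subsection{Mean-payoff games}
\Heading{Plays and strategies.}
A mean-payoff game is a finite directed graph $G=(V,E)$ without sinks, with weights $w:E\to\mathbb Z$, a partition $V=V_1\cup V_2$, and an initial vertex. (Rational weights are handled by clearing denominators.) A token moves forever along edges, chosen by the \emph{maximizer} at vertices of $V_1$ and by the \emph{minimizer} at vertices of $V_2$. The graph need not be bipartite. The maximizer \emph{guarantees} $\nu$ if she can ensure that the $\liminf$ of the average weight is at least $\nu$. The minimizer guarantees $\nu$ if he can ensure that the $\limsup$ is at most $\nu$. By Fatou's lemma, such guarantees also bound the limiting expected averages against a randomizing opponent.

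A \emph{memoryless} strategy $\sigma$ selects one out-edge at each vertex of its owner, and $G^\sigma$ is $G$ without the owner's other edges. Every finite walk splits into simple cycles and fewer than $|V|$ further edges. This gives the \emph{cycle criterion}: a memoryless maximizer strategy $\sigma$ guarantees $\nu$ from $v$ if and only if every simple cycle of $G^\sigma$ reachable from $v$ has mean weight at least $\nu$.

\Heading{Classical results.}
We use two standard theorems.

\begin{theorem}[\cite{EM,GKK}]\label{thm:EM}
Every vertex has a value, which both players can guarantee from it. Each player has a memoryless strategy that is optimal, that is, guarantees the value from every vertex.
\end{theorem}

The value of the game is that of its initial vertex. To \emph{solve} the game is to compute all values and a pair of optimal memoryless strategies.

\begin{theorem}[\cite{ZP}]\label{thm:ZP}
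(i)~A mean-payoff game can be solved in time polynomial in $|V|$ and $\max|w|$.
(ii)~Solving a game, computing its value, and deciding whether its value is positive are polynomial time inter-reducible.
\end{theorem}

Part (ii) is elementary. A value is the mean of a simple cycle, so binary search finds it. An optimal strategy is found by deleting its owner's edges one by one, for as long as this can be done without changing any value.

\section{Mean-Payoff Games and Zero-Sum Alternating Move Games Reduce to Each Other}\label{sec:main}
We begin with the easy direction. In a two-player zero-sum game, let $u(x,y)$ be the payoff of player~1 when her action is $y$ and that of player~2 is $x$. If we record only the most recent action, a play becomes a walk on the complete bipartite directed graph whose sides are the two action sets. Player~1 moves from $x$ to $y$, player~2 moves from $y$ to $x$, and both moves weigh $u(x,y)$. Call this mean-payoff game $\Gamma(u)$.

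Optimal strategies of $\Gamma(u)$ form an equilibrium. Conversely, every equilibrium gives player~1 exactly the value of $\Gamma(u)$: she gets at least the value, player~2 gets at least its negative, and the two utilities sum to at most zero.

It remains to find, for a given mean-payoff game, a matrix $u$ such that $\Gamma(u)$ has the same value. We first subdivide the edges.

\begin{lemma}\label{lem:sub}
Without changing the value, we may assume that every edge joins $V_1$ and $V_2$, that there is no pair of opposite edges, and that the initial vertex has exactly one out-edge.
\end{lemma}
\begin{proof}
Add a new initial vertex with one edge, of weight $0$, to the old one. Then replace every edge $e$ by a path whose owners alternate. The path has length $5$ if $e$ leads from $V_1$ to $V_2$, length $3$ if it leads from $V_2$ to $V_1$, and length $4$ otherwise. Its first edge weighs $4w(e)$ and the others weigh $0$. The new vertices offer no choices. A cycle crosses between $V_1$ and $V_2$ equally often in both directions, so its length and its weight are both multiplied by $4$. By the cycle criterion the value is unchanged. \qed
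\end{proof}

Fix such a game $G$, and let $\nu$ be its value. Name the initial vertex and its successor $s_1\in V_1$ and $s_2\in V_2$, in whichever order fits their owners. Put $n=|V|$, $W=\max(1,\max|w|)$ and $K=2nW$. For $x\in V_1$ and $y\in V_2$ define
\begin{equation}\label{eq:matrix}
u(x,y)=\begin{cases}
w(x,y)+2K & \text{if }(x,y)\in E,\\
w(y,x)-2K & \text{if }(y,x)\in E,\\
K\cdot\bigl([y=s_2]-[x=s_1]\bigr) & \text{otherwise.}
\end{cases}
\end{equation}
The idea is that a move along an edge of $G$ earns the mover a bonus of $2K$, so the bonuses cancel in legal play. Any other move forfeits the bonus, except that a restart at $s_1$ or $s_2$ can keep half of it. A player who is thrown off course can therefore restart, and she loses less than her opponent did.

Write $c$ for the weights of $\Gamma(u)$, so that $c(x,y)=c(y,x)=u(x,y)$. Since $K\ge W$ and $s_1,s_2$ are adjacent, \eqref{eq:matrix} gives three properties, for all $x\in V_1$ and $y\in V_2$:
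\begin{enumerate}
\item[(a)] $c=w+2K$ on the maximizer's edges of $G$, and $c=w-2K$ on the minimizer's;
\item[(b)] if $(s_2,x)\notin E$, then $c(x,s_2)\ge K$;
\item[(c)] if $(y,x)\notin E$, then $c(y,x)\ge -K\cdot[x=s_1]$.
\end{enumerate}

\begin{lemma}\label{lem:key}
On the complete bipartite directed graph with sides $V_1$ and $V_2$, the maximizer has a memoryless strategy that guarantees $\nu$ from every vertex, for all weights $c$ that satisfy (a)--(c).
\end{lemma}
\begin{proof}
Let $\sigma$ be an optimal memoryless maximizer strategy in $G$, and let $R$ be the set of vertices reachable from the initial vertex in $G^\sigma$. Then $R$ contains $s_1$ and $s_2$, and no minimizer edge of $G$ leaves $R$. The strategy is:
\begin{quote}
At a vertex of $R$, follow $\sigma$. At any other vertex, move to $s_2$.
\end{quote}
All of its moves end in $R$. Take a simple cycle consistent with it, and cut the cycle into pairs of moves $y\to x\to y'$ with $y,y'\in V_2$. Then $y\in R$, and each pair is of one of three types.
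\begin{enumerate}
\item $(y,x)\in E$. Then $x\in R$, so both moves are edges of $G^\sigma$. By (a) the bonuses cancel, and the pair weighs $w(y,x)+w(x,y')\ge-2W$.
\item $(y,x)\notin E$ and $x\in R$. By (c) and (a) the pair weighs at least $-K+(2K-W)=K-W$.
\item $(y,x)\notin E$ and $x\notin R$. Then $x\ne s_1$, $(s_2,x)\notin E$ and $y'=s_2$. By (c) and (b) the pair weighs at least $0+K$.
\end{enumerate}
If all pairs are of type~1, the cycle is a cycle of $G^\sigma$ inside $R$ and has the same weight there, so its mean is at least $\nu$. Otherwise, as there are at most $n/2$ pairs, the cycle weighs at least $(K-W)-(n-2)W\ge nW$, so its mean is at least $W\ge\nu$. The cycle criterion finishes the proof. \qed
\end{proof}

The main theorem now follows by symmetry.

\begin{theorem}\label{thm:main}
Computing an exact equilibrium of a two-player zero-sum alternating move game and solving mean-payoff games on graphs are polynomial time inter-reducible. In particular, either problem has a polynomial time algorithm if and only if the other does.
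\end{theorem}
\begin{proof}
An equilibrium is obtained by solving $\Gamma(u)$, as noted above. Conversely, given a mean-payoff game, apply Lemma~\ref{lem:sub} and form the matrix~\eqref{eq:matrix}. By Lemma~\ref{lem:key} the maximizer guarantees $\nu$ in $\Gamma(u)$. Exchanging the players and negating $w$ replaces $\nu$ by $-\nu$ and $u$ by its negated transpose, so the same lemma shows that the minimizer guarantees $\nu$. The matrix $u/(3K)$ has entries in $[-1,1]$, and each of its equilibria gives player~1 exactly $\nu/(3K)$. Thus one equilibrium reveals $\nu$, which suffices by Theorem~\ref{thm:ZP}(ii). \qed
\end{proof}

Idle players cannot simply be added to this game, because their turns repeat the payoff of player~2's move. The inequalities in (b) and (c) leave room to correct for this.

\begin{corollary}\label{cor:k}
For every $k\ge2$, computing an exact equilibrium of a $k$-player alternating move game is at least as hard as solving mean-payoff games.
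\end{corollary}
\begin{proof}
Give players $3,\dots,k$ one action each and payoff zero. Let players 1 and 2 play the matrix $u'$ obtained from~\eqref{eq:matrix} by dividing the negative entries by $k-1$. Merging the turns of players $2,\dots,k$ gives the weights $c(x,y)=u'(x,y)$ and $c(y,x)=(k-1)u'(x,y)$. Compared with $\Gamma(u)$, every weight keeps its sign, and the maximizer's positive weights and the minimizer's negative weights are unchanged. So (a)--(c) still hold, as do their mirror images for the minimizer. Two merged moves take $k$ rounds. Hence every equilibrium gives player~1 the utility $2\nu/k$, before the payoffs are divided by $3K$. \qed
\end{proof}

\section{Complexity of Optimal Equilibria}\label{sec:opt}
We now prove the second theorem of~\cite{Velner}. Together with Corollary~\ref{cor:k}, its second item extends Theorem~\ref{thm:main} to any number $k\ge2$ of players.

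\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item Every alternating move game has an optimal equilibrium in pure strategies.
\item Computing one reduces in polynomial time to solving mean-payoff games.
\item Approximating $\OPT_0$ within $1/4$ is at least as hard as solving mean-payoff games, even for three players. So $\OPT_0$ has an FPTAS only if mean-payoff games are in P.
\item A pure $\delta$-optimal $\epsilon$-equilibrium can be computed in time polynomial in the input size, $1/\epsilon$ and $1/\delta$.
\end{enumerate}
\end{theorem}

Plays are walks in the following graph $H$, which is strongly connected and has polynomial size. A vertex $(a,j)$ consists of an action vector and the player to move. It has an edge $e$ to $(a',j+1)$, with player indices taken cyclically, whenever $a'$ agrees with $a$ outside coordinate $j$. Set $u_i(e)=u_i(a')$.

Let $H_i$ be the mean-payoff game on $H$ in which player $i$ maximizes $u_i$ against all the others. Vertices with the same player to move have the same value in $H_i$, since the action vector is overwritten within $k$ rounds. Every vertex also shares its value with one of its successors. So all vertices have a common value $\nu_i$.

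\subsection{Equilibria and circulations}
Let $F$ be the polytope of nonnegative functions $f$ on the edges of $H$ that sum to $1$ and have equal inflow and outflow at every vertex. Put $U_i(f)=\sum_e f(e)u_i(e)$ and $S(f)=\sum_iU_i(f)$.

\begin{lemma}\label{lem:flow}
For every $\epsilon$-equilibrium, with utilities $p_1,\dots,p_k$, there is an $f\in F$ such that $U_i(f)\ge p_i\ge\nu_i-\epsilon$ for all $i$.
\end{lemma}
\begin{proof}
Let $f_t(e)$ be the expected fraction of the first $t$ rounds that use $e$. Inflow and outflow under $f_t$ differ by at most $1/t$, so the sequence $(f_t)$ has a limit point $f\in F$. Then $U_i(f)\ge\liminf_tU_i(f_t)=p_i$. Player $i$ can obtain $\nu_i$ by deviating, so $p_i\ge\nu_i-\epsilon$. \qed
\end{proof}

\begin{lemma}\label{lem:folk}
For each $i$, let $\tau_i$ be a memoryless minimizer strategy in $H_i$ that guarantees $r_i$ from every vertex. If $f\in F$ and $U_i(f)\ge r_i-\epsilon$ for all $i$, then there is a pure $\epsilon$-equilibrium with utilities $U_i(f)$. For rational $f$, it can be computed from $f$ and the $\tau_i$ in polynomial time.
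\end{lemma}
\begin{proof}
Decompose $f$ into simple cycles $C_j$ with coefficients $\lambda_j>0$, using at most as many cycles as $H$ has edges. Define a play in phases $m=1,2,\dots$. In phase $m$, for each $j$ in turn, take a shortest path to $C_j$ and go around it $\lfloor m\lambda_j\rfloor$ times. This phase uses each edge $e$ a total of $mf(e)+O(1)$ times, and it is negligible in length compared with all earlier phases together. So the edge frequencies converge to $f$.

The players follow this play. If $i$ is the first to leave it, the others switch to $\tau_i$ forever, and the $\limsup$ of her average payoff is at most $r_i\le U_i(f)+\epsilon$. By Fatou's lemma the bound $U_i(f)+\epsilon$ also holds for randomized deviations. The $C_j$, $\lambda_j$ and $\tau_i$ describe the profile. \qed
\end{proof}

\subsection{Pure strategies suffice for an optimal equilibrium}
Taking $r_i=\nu_i$, the two lemmas show that for every $\epsilon\ge0$
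\begin{equation}\label{eq:lp}
\OPT_\epsilon=\max\{\,S(f): f\in F,\ U_i(f)\ge\nu_i-\epsilon\text{ for all }i\,\},
\end{equation}
and that a pure $\epsilon$-equilibrium attains it, provided the program is feasible. For feasibility, let every player $i$ use her optimal memoryless strategy in $H_i$. The play ends in a cycle, and the uniform distribution $f_0$ on its edges satisfies $U_i(f_0)\ge\nu_i$ for all $i$. This proves item~1.

\subsection{The complexity of the optimal social welfare}
To prove item~2, solve the $k$ games $H_i$, solve the linear program~\eqref{eq:lp} with $\epsilon=0$, and apply Lemma~\ref{lem:folk}. Item~3 follows from Theorem~\ref{thm:ZP}(ii) and the next lemma. Its proof, given in the appendix, adds one row and one column to the matrix~\eqref{eq:matrix}.

\begin{lemma}\label{lem:gap}
From a mean-payoff game with value $\nu$ one can build in polynomial time a three-player alternating move game in which $\OPT_0\ge2$ if $\nu\le0$, and $\OPT_0\le5/4$ if $\nu>0$.
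\end{lemma}

\subsection{An FPTAS for $\delta$-optimal $\epsilon$-equilibria}
Let $N=\lceil\max(1,2k/\delta)/\epsilon\rceil$. Round the weights of each $H_i$ up to multiples of $1/N$, and solve the rounded game by Theorem~\ref{thm:ZP}(i). Its value $r_i$ lies in $[\nu_i,\nu_i+1/N]$, and its optimal minimizer strategy guarantees $r_i$ in $H_i$ as well. Now maximize $S(f)$ over all $f\in F$ with $U_i(f)\ge r_i-\epsilon$ for every $i$, and apply Lemma~\ref{lem:folk}. All of this takes polynomial time.

We must show that this program has a solution of social welfare at least $\OPT_\epsilon-\delta$. Let $f^*$ attain~\eqref{eq:lp}, and put $\theta=1/(N\epsilon)\le\min(1,\delta/(2k))$. Then $g=(1-\theta)f^*+\theta f_0$ lies in $F$, and since $|S|\le k$ on $F$,
\begin{align*}
U_i(g)&\ge\nu_i-(1-\theta)\epsilon=\nu_i+1/N-\epsilon\ge r_i-\epsilon,\\
S(g)&\ge S(f^*)-2k\theta\ge\OPT_\epsilon-\delta.
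\end{align*}
This proves item~4.

\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:gap}}
As in~\cite{Velner}, an idle third player carries the gap in social welfare. We need a different gadget, however. The argument there assumes that, when the value is positive, an additional action paying zero is almost never used in equilibrium. But the Folk Theorem allows it to be mixed with an entry that pays more than the value.

\begin{proof}
Apply Lemma~\ref{lem:sub}, and add to $V_2$ an isolated vertex $y^*$, counted in $n$. This does not affect Lemma~\ref{lem:key}, whose proof needs out-edges only inside $R$. Let $u'$ and $c$ be the matrix and the merged weights of Corollary~\ref{cor:k} for $k=3$, and put $\eta=1/(2n+2)$.

Player~1 chooses $y\in V_2$, player~2 chooses $x\in V_1\cup\{x^*\}$ with $x^*$ new, and player~3 has one action. The payoffs are
\[
u_1=\begin{cases}u'(x,y)&\text{if }x\ne x^*,\\ \eta\cdot[y=y^*]&\text{if }x=x^*,\end{cases}
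\qquad u_2=[x=x^*],\qquad u_3=[y\ne y^*].
\]
At the end we divide $u_1$ by $3K$, which does not change the feasible set of~\eqref{eq:lp} for $\epsilon=0$. Clearly $\nu_2=1$ and $\nu_3\le1$.

\emph{Suppose $\nu\le0$.} Without using $x^*$, player~2 can hold player~1 to $2\nu/3$, so $\nu_1\le0$. Constant play of $x^*$ and some $y\ne y^*$ has payoffs $(0,1,1)$, and so is feasible in~\eqref{eq:lp}. Hence $\OPT_0\ge2$.

\emph{Suppose $\nu>0$.} We claim that $\nu_1\ge\eta$. Merge the turns of players 2 and 3. Let player~1 follow the strategy of Lemma~\ref{lem:key} on $V_1$, and answer $x^*$ with $y^*$. The cycle $x^*\to y^*\to x^*$ pays $\eta$ per round. Any other simple cycle consistent with her strategy lasts at most $2n+2$ rounds, so it suffices to show that it weighs at least $1$.

Lower the weight of each minimizer move $(y,x)$, for $x\in V_1$, to
\[
\min\bigl(c(y,x),\,c(y^*,x)\bigr),\qquad\text{where } c(y^*,x)=-K\cdot[x=s_1].
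\]
This preserves (a)--(c). If the cycle visits $x^*$, it contains a path $y\to x^*\to y^*\to x$ with $y\ne y^*$ and $x\in V_1$. This path weighs $\eta+c(y^*,x)$; replace it by the move $y\to x$. Neither change increases the weight of the cycle. By Lemma~\ref{lem:key} and the cycle criterion, the resulting cycle has mean at least $\nu>0$. Its weight is an integer, hence at least $1$, and the claim follows.

Now let $f$ be feasible in~\eqref{eq:lp} with $\epsilon=0$. The constraint $U_2(f)\ge1$ forces $x=x^*$ on the support of $f$. The constraint $U_1(f)\ge\eta$ then forces $y=y^*$. After scaling $u_1$, we get $\OPT_0=1+\eta/(3K)\le5/4$. \qed
\end{proof}

\end{document}
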